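\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BX}{\mathcal{B}(X)}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\baselineskip 18pt

\title[Invariant half-spaces for rank one perturbations]
{A short proof of the invariant half-space theorem for rank one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tcaciuc's theorem that every bounded operator on an
infinite dimensional complex Banach space acquires an invariant subspace of
infinite dimension and codimension after a perturbation of rank at most one.
Using Baire's theorem and elementary complex analysis, we show that an operator
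is either algebraic or has a rank one perturbation with infinitely many
eigenvalues. No basic sequences, weak topologies or Fredholm theory are needed.
The same argument gives perturbations of arbitrarily small norm and, for
non-algebraic operators, a hyperinvariant subspace.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Invariant Subspace Problem asks whether a bounded operator on an infinite
dimensional complex Banach space must leave some non-trivial closed subspace
invariant. The examples of Enflo \cite{E87} and Read \cite{R84} show that in
general it need not. It is then natural to ask: \emph{how much must an operator
be changed before a large invariant subspace appears?} Tcaciuc proved that a
change of rank one is always enough. The purpose of this note is to give a
simpler proof of his theorem.

\begin{theorem}\cite[Theorem 1.1]{T19}\label{mainresult}
For every bounded operator $T$ on an infinite dimensional complex Banach space
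$X$, there is a bounded operator $F$ on $X$, of rank at most one, for which
$T+F$ leaves invariant a closed subspace of infinite dimension and infinite
codimension.
\end{theorem}

Closed subspaces of infinite dimension and infinite codimension are called
\emph{half-spaces}. On Hilbert space, Brown and Pearcy \cite{BP71} obtained
invariant half-spaces by means of small compact perturbations. The finite rank
question was posed by Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT09},
who also introduced the device of spanning the half-space by resolvent vectors
$(\lambda_nI-T)^{-1}e$. Popov and Tcaciuc \cite{PT13} settled the question on
reflexive spaces, and Sirotkin and Wallis \cite{SW14} settled it for
quasinilpotent and for weakly compact operators. After \cite{T19}, M\"uller
\cite{M20} and Tcaciuc \cite{T22} showed that the operator $F$ in Theorem
\ref{mainresult} can always be taken of arbitrarily small norm.

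The proof in \cite{T19} combines three constructions. One, from \cite{PT13},
rests on the Kadets--Pe\l czy\'nski criterion for basic sequences. A second, for
the adjoint, rests on the $w^*$-selection theorem of Johnson and Rosenthal
\cite{JR72}. A third, from \cite{APTT09}, starts from a minimal orbit. A study
of the boundary of the spectrum and of the ranges of the powers of $T$ then
reduces the problem to these three. M\"uller's proof dispenses with the third
construction. It still uses both selection theorems, together with the essential
spectrum and a division into cases according to the ascents of $T$ and $T^*$.

We need none of these constructions. We show that, unless $T$ is annihilated by
a non-zero polynomial, there are $e\in X$ and $f\in X^*$ for which the scalar
equation
\begin{equation}\label{scalar}
f\bigl((zI-T)^{-1}e\bigr)=1
\end{equation}
has infinitely many solutions $z$. Each solution is an eigenvalue both of the
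perturbed operator $x\mapsto Tx+f(x)e$ and of its adjoint, and half of the
eigenvectors span an invariant half-space.

This last step is the one used for operators with many eigenvalues in the proof
of \cite[Theorem 2.7]{PT13}. The work closest to our approach is Tcaciuc's paper
\cite{T18}. There \eqref{scalar} is studied for quasinilpotent $T$ by means of
Picard's great theorem, and half-spaces are obtained, through basic sequences,
when neither $T$ nor $T^*$ has an eigenvalue. See also \cite[Section 6]{BK26}
and \cite{BDKMP26} for recent work on this equation. Earlier, Brits
\cite[Theorem 1.1]{B11} applied Baire's theorem in $X$ and $X^*$ to rank one
perturbations of quasinilpotent operators that are not nilpotent. Picard's
theorem requires an isolated singularity. What appears to be new here is Theorem
\ref{key}, which makes no assumption on the spectrum and does not use Picard's
theorem.

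Section \ref{prelim} recalls the textbook facts that we use. Theorem
\ref{mainresult} is proved in Section \ref{main}. In Section \ref{small} we
observe that the proof also gives the small norm theorem of \cite{M20,T22}, in a
stronger form.

\section{Notation and Preliminaries}\label{prelim}

Throughout, $X$ is an infinite dimensional complex Banach space, not necessarily
separable, and $T$ belongs to the algebra $\BX$ of bounded operators on $X$. We
give $X\times X^*$ the maximum norm. For $(e,f)\in X\times X^*$, the operator
$x\mapsto f(x)e$ is written $f\otimes e$. We call $T$ \emph{algebraic} if
$p(T)=0$ for some non-zero polynomial $p$. The symbol $[x_n]$ stands for the
closed linear span of a sequence $(x_n)$.

Let $\sigma(T)$ be the spectrum of $T$ and $\rho(T)$ its complement. The
resolvent $R(z):=(zI-T)^{-1}$ is holomorphic on $\rho(T)$. It satisfies
\begin{equation}\label{lower}
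\norm{R(z)}\geq\frac{1}{\abs{z-\lambda}}
\qquad\text{for } z\in\rho(T),\ \lambda\in\sigma(T),
\end{equation}
since otherwise $\lambda I-T=(zI-T)\bigl(I-(z-\lambda)R(z)\bigr)$ would be
invertible. Integrating the Neumann series term by term gives, for every
polynomial $p$,
\begin{equation}\label{cauchy}
p(T)=\frac{1}{2\pi i}\int_{\abs{z}=\norm{T}+1}p(z)R(z)\,dz.
\end{equation}

The solutions of \eqref{scalar} are the zeros of the following classical
function.

\begin{definition}
The \emph{perturbation determinant} of a pair $(e,f)\in X\times X^*$ is the
holomorphic function
$$
D_{e,f}(z):=1-f(R(z)e),\qquad z\in\rho(T).
$$
\end{definition}

We use Baire's theorem in this form: if a non-empty open subset of a Banach
space is a countable union of relatively closed sets, then one of these sets
contains a closed ball of positive radius. We also need Hurwitz's theorem.

\begin{theorem}\cite[VII.2.5]{C78}\label{hurwitz}
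Let $\varphi_k$ be holomorphic functions on an open set $\Omega\subseteq\CC$,
converging to $\varphi$ uniformly on compact subsets. If $\varphi$ has an
isolated zero in $\Omega$, then $\varphi_k$ has a zero in $\Omega$ for all large
$k$.
\end{theorem}

\section{A perturbation of rank at most one always suffices}\label{main}

The main step is the following theorem. Only the case $U=X\times X^*$ is needed
for Theorem \ref{mainresult}; other open sets will be used in Section
\ref{small}.

\begin{theorem}\label{key}
Let $T\in\BX$ and let $U$ be a non-empty open subset of $X\times X^*$. If
$D_{e,f}$ has only finitely many zeros in $\rho(T)$ for every $(e,f)\in U$, then
$T$ is algebraic.
\end{theorem}

\begin{proof}
We proceed through three claims.

\emph{Claim 1: There are a bounded open set $V\supseteq\sigma(T)$, a pair
$(e,f)$ and $\delta>0$ such that $D_{e+u,f+g}$ has no zeros in
$V\setminus\sigma(T)$ whenever $u\in X$ and $g\in X^*$ have norm at most
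$\delta$.}

Put $V_n:=\{z\in\CC:\dist(z,\sigma(T))<1/n\}$ and
$$
E_n:=\{(e,f)\in U: D_{e,f}\text{ has no zeros in }V_n\setminus\sigma(T)\}.
$$
A finite subset of $\rho(T)$ misses some $V_n$, so $U=\bigcup_nE_n$. Suppose
that pairs $(e_k,f_k)\in E_n$ converge to $(e,f)\in U$. Then
$D_{e_k,f_k}\to D_{e,f}$ uniformly on compact subsets of $\rho(T)$. The zeros of
$D_{e,f}$ are finite in number, hence isolated, so by Theorem \ref{hurwitz} none
of them lies in $V_n\setminus\sigma(T)$. Thus each $E_n$ is closed in $U$. By
Baire's theorem some $E_n$ contains a closed ball. Its centre $(e,f)$ and radius
$\delta$ satisfy the claim with $V:=V_n$.

We fix these $V$, $e$, $f$, $\delta$ and write $D:=D_{e,f}$.

\emph{Claim 2: $\delta^2\norm{R(z)}\leq\abs{D(z)}$ for all
$z\in V\setminus\sigma(T)$.}

Fix such a $z$, and let $u\in X$ and $g\in X^*$ have norm at most $\delta$. By
Claim 1, the polynomial
$$
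t\longmapsto D_{e+tu,f+tg}(z)
=D(z)-\bigl(f(R(z)u)+g(R(z)e)\bigr)\,t-g(R(z)u)\,t^2
$$
has no roots in the closed unit disc. If $g(R(z)u)\neq0$, the product of its two
roots is $-D(z)/g(R(z)u)$, and this product has modulus greater than one. In any
case, therefore, $\abs{g(R(z)u)}\leq\abs{D(z)}$. Taking the supremum over $u$
and $g$ proves the claim.

\emph{Claim 3: The function $h$, defined to be $1/D^2$ on $V\setminus\sigma(T)$
and $0$ on $\sigma(T)$, is holomorphic on $V$.}

Since $D$ has no zeros in $V\setminus\sigma(T)$, the function $h$ is holomorphic
there. Let $\lambda\in\sigma(T)$. Claim 2 and \eqref{lower} give
$$
\abs{h(z)}\leq\delta^{-4}\abs{z-\lambda}^2
$$
for $z\in V\setminus\sigma(T)$, and the same inequality is trivial for
$z\in\sigma(T)$. Hence $h'(\lambda)$ exists and equals $0$. So $h$ is complex
differentiable at every point of $V$, as claimed.

The zero set of $h$ is exactly $\sigma(T)$. No component of $V$ is contained in
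this closed set, because each component has a boundary point, and that point
lies outside $V$. By the identity theorem, the zeros of $h$ are isolated and of
finite order. Being compact, $\sigma(T)$ is therefore finite.

Let $p$ be the monic polynomial having the same zeros as $h$, with the same
multiplicities. Then $p^2/h$ extends holomorphically to $V$, and by Claim 2
$$
\norm{p(z)R(z)}^2\leq\delta^{-4}\,\abs{p(z)^2/h(z)},
\qquad z\in V\setminus\sigma(T).
$$
Thus $p(z)R(z)$ is bounded near each of the finitely many points of $\sigma(T)$,
and so extends to an entire function. By \eqref{cauchy} and Cauchy's theorem,
$p(T)=0$.
\end{proof}

Two of these steps have familiar relatives. When $e=0$ and $f=0$, Claim 2 comes
down to the description of pseudospectra by rank one perturbations (see
\cite{TE05}). Extension by zero, as in Claim 3, is the idea of Rad\'o's theorem
\cite[Theorem 12.14]{Ru87}; taking the square makes that theorem unnecessary.

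It remains to pass from zeros to half-spaces.

\begin{proof}[Proof of Theorem \ref{mainresult}]
It is enough to find $F$ of rank at most one, linearly independent eigenvectors
$x_1,x_2,\dots$ of $T+F$, and linearly independent functionals $f_1,f_2,\dots$
in $X^*$, such that
\begin{equation}\label{biorth}
f_m(x_n)=0\qquad\text{whenever } m\neq n.
\end{equation}
Indeed, $Y:=[x_{2n}]$ is then infinite dimensional and invariant for $T+F$. It
has infinite codimension because $f_1,f_3,f_5,\dots$ all vanish on it.

Suppose that $T$ is not algebraic. By Theorem \ref{key} there is a pair $(e,f)$
such that $D_{e,f}$ has distinct zeros $\lambda_1,\lambda_2,\dots$ in $\rho(T)$.
Put
$$
F:=f\otimes e,\qquad S:=T+F,\qquad x_n:=R(\lambda_n)e,\qquad
f_n:=R(\lambda_n)^*f.
$$
Then $f(x_n)=f_n(e)=1$. In particular $x_n$ and $f_n$ are non-zero, and
$$
(\lambda_nI-S)x_n=e-f(x_n)e=0,\qquad (\lambda_nI-S^*)f_n=f-f_n(e)f=0.
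$$
Both sequences consist of eigenvectors for distinct eigenvalues, so both are
linearly independent. Finally,
$\lambda_nf_m(x_n)=f_m(Sx_n)=\lambda_mf_m(x_n)$, which gives \eqref{biorth}.

If $T$ is algebraic, take $F:=0$. Some finite product of operators $T-\mu I$ is
zero. Since $\dim\ker AB\leq\dim\ker A+\dim\ker B$, one of the factors has an
infinite dimensional kernel $N$. We choose $x_n\in N$ and $f_n\in X^*$
inductively, so that $f_n(x_n)=1$ and \eqref{biorth} holds. At step $n$, take a
non-zero $x_n\in N$ annihilated by $f_1,\dots,f_{n-1}$. Applying these
functionals shows that $x_n$ is not in the span of $x_1,\dots,x_{n-1}$, so the
Hahn--Banach theorem provides $f_n$. The two sequences are biorthogonal, hence
linearly independent, and every $x_n$ is an eigenvector of $T$.
\end{proof}

\section{Small perturbations and hyperinvariant half-spaces}\label{small}

The freedom to choose $U$ in Theorem \ref{key} lets us control the perturbation.
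A subspace is \emph{hyperinvariant} for $S\in\BX$ if it is invariant for every
bounded operator that commutes with $S$.

\begin{theorem}\label{dense}
Let $T\in\BX$ be non-algebraic, let $F_0\in\BX$ have rank at most one, and let
$\veps>0$. There is a rank one operator $F\in\BX$ with $\norm{F-F_0}<\veps$ such
that $T+F$ has infinitely many eigenvalues in $\rho(T)$ and has a hyperinvariant
half-space.
\end{theorem}

\begin{proof}
The set $U:=\{(e,f):\norm{f\otimes e-F_0}<\veps\}$ is open and non-empty. By
Theorem \ref{key}, the pair $(e,f)$ in the proof of Theorem \ref{mainresult} may
be taken in $U$. We keep the notation of that proof. Since $f(x_1)=f_1(e)=1$,
the rank of $F$ is exactly one. If $Sy=\lambda_ny$, then
$(\lambda_nI-T)y=f(y)e$, that is, $y=f(y)x_n$. Thus $x_n$ spans
$\ker(\lambda_nI-S)$. An operator commuting with $S$ preserves each of these
kernels, and hence preserves the half-space $Y=[x_{2n}]$.
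\end{proof}

The hypothesis on $T$ cannot be dropped. If $p(T)=0$ with $p\neq 0$ and $F$ has
finite rank, then $p(T+F)$ has finite rank, so $T+F$ has only finitely many
eigenvalues. However, we saw above that an algebraic operator has an invariant
half-space without being perturbed. Combining this with the case $F_0=0$ of
Theorem \ref{dense}, we recover the theorem of M\"uller and Tcaciuc.

\begin{theorem}\cite{M20,T22}
Given $T\in\BX$ and $\veps>0$, the operator $F$ in Theorem \ref{mainresult} can
be chosen with $\norm{F}<\veps$.
\end{theorem}

\end{document}
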